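\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\0}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Large capillary-gravity waves with arbitrary vorticity]
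{Existence of capillary-gravity water waves up to stagnation for arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global continua of periodic capillary-gravity water waves, assuming only that the vorticity function has a bounded primitive. This assumption is necessary, and it admits integrable vorticities and vortex sheets. Every continuum is shown to contain waves whose horizontal fluid velocity comes arbitrarily close to the wave speed. For short wavelengths the profiles approach a vertical tangent, while the velocity and the curvature stay bounded. The nodal pattern used for gravity waves is replaced by a winding number, which is derived from a Riccati equation satisfied by pure capillary waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with steady periodic waves driven by gravity and surface tension on a current with arbitrary shear. Wind concentrates vorticity in thin layers, so it is natural to allow the vorticity to be discontinuous, unbounded, or carried by sheets. We ask how rough the current may be, and how far the waves that bifurcate from it can be continued.

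Small-amplitude capillary-gravity waves with H\"older continuous vorticity were found by Wahl\'en \cite{W06}. Martin and Matioc \cite{MM1} obtained local bifurcation curves for piecewise constant vorticity. Their theorem was extended to bounded vorticity in \cite{MM2}, and to vorticity in $L_r$, $r>1$, in \cite{MM3}. These results are all local.

For pure gravity waves, Constantin and Strauss \cite{CS04} proved that the bifurcating continuum contains waves along which $\max{\bf u}\to c$, where ${\bf u}$ is the horizontal velocity and $c$ is the wave speed (see \cite{CS11,GWYZ} for discontinuous vorticity). Their proof rests on a nodal pattern preserved by the maximum principle. No such argument is known when surface tension is present, cf.\ \cite[Remark 6.4]{WW}, and the global theorems for general vorticity therefore end with a list of alternatives. Walsh \cite{Wa} showed, for smooth vorticity and allowing stratification, that the continuum contains a second laminar flow, or $\min{\bf u}\to-\infty$, or $\max{\bf u}\to c$. Wahl\'en and Weber \cite{WW} admit overhanging profiles and critical layers, for vorticity functions of class $C^{2,1}$. Their alternatives also include a return to the laminar flows and unbounded speed. Capillary waves with vertical tangents are known from the explicit solutions of Crapper and Kinnersley \cite{Cr,Ki} and from perturbations of Crapper's waves, for instance \cite{AAW,dB}.

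We prove that the conclusion of Constantin and Strauss holds for capillary-gravity waves without any alternative. This is so for every surface tension, for every wave number at which the dispersion relation has a root (resonant or not), and for every vorticity function with a bounded primitive. To our knowledge the global statement is new even for smooth vorticity, and the local one is new for vorticity in $L_1$.

The main difficulty is to prevent the head $Q$ from escaping to infinity. For large $Q$ the rescaled waves nearly solve Crapper's problem. We attach to each of them a nowhere vanishing complex function on the surface, whose winding number is comparable to $Q$. Being an integer, this number cannot change along a continuum. The construction starts from the observation that the capillary boundary condition continues into an irrotational fluid as a Riccati equation, an idea which goes back to Crowdy \cite{Cro}.

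Section \ref{S2} contains the model and the main result. In Section \ref{S3} we reduce the problem to an equation for the surface and construct the continua. A priori estimates are derived in Section \ref{S4}, the winding number is constructed in Section \ref{S5}, and the proof is completed in Section \ref{S6}.

\section{The mathematical model and the main result}\label{S2}

\paragraph{\bf The mathematical model}
Fix the surface tension $\sigma>0$, the gravity constant $g\geq0$, and the relative mass flux $p_0<0$. In the frame moving with the wave, the fluid occupies the region $0<y<\eta(x)$, where $x\in\s:=\R/2\pi\mathbb Z$. If ${\bf u}<c$, the streamlines are graphs $y=h(x,p)$ labeled by $p\in I:=(p_0,0)$. The height function $h=h(q,p)$ is defined on $\0:=\s\times I$, and $\eta=h(\cdot,0)$. Let $\Gamma$ be a primitive of the vorticity function $\gamma$, and put
\[
W:=\frac{\sqrt{1+h_q^2}}{h_p},\qquad B:=W^2+2\Gamma(p),\qquad \kappa:=\frac{\eta''}{(1+\eta'^2)^{3/2}}.
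\]
Thus $W$ is the speed of the fluid relative to the wave. In divergence form, the problem studied in \cite{W06,MM1} reads
\begin{equation}\label{PB}
\left\{
\begin{array}{rcll}
B_p&=&2(h_q/h_p)_q&\text{in $\0$},\\
B+2gh-Q&=&2\sigma\kappa&\text{on $p=0$},\\
h&=&0&\text{on $p=p_0$},
\end{array}\right.
\qquad \essinf_\0h_p>0.
\end{equation}
We assume only that $\Gamma\in L_\infty(I)$. Adding a constant to $\Gamma$ merely shifts $Q$, so we take $\Gamma\geq0$. Define
\[
\cA:=L_\infty(I,H^2(\s))\cap L_2(I,H^3(\s)),\qquad
\X:=\{h\in W^1_\infty(\0):h_q,h_p\in\cA,\ h(\cdot,p_0)=0\}.
\]
A \emph{solution} is a pair $(Q,h)\in\R\times\X$ with $\eta\in H^4(\s)$ which satisfies \eqref{PB}, the first equation being understood in distributions. That equation makes $B$ Lipschitz continuous, so the boundary conditions hold pointwise.

The laminar solutions, that is, those independent of $q$, are given by
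\[
B=\lambda,\qquad h_p=\frac1a,\qquad a:=\sqrt{\lambda-2\Gamma},\qquad \lambda>\lambda_*:=2\esssup\Gamma.
\]
They have depth $d(\lambda):=\int_Ia^{-1}dp$ and head $Q=\lambda+2gd(\lambda)$. For $\mu\geq0$ let
\begin{equation}\label{La}
\Lambda(\lambda,\mu):=\min\Big\{\int_I(a^3v'^2+\mu av^2)\,dp:\ v\in H^1(I),\ v(p_0)=0,\ v(0)=1\Big\}.
\end{equation}
We call an integer $k\geq1$ \emph{admissible} if the dispersion relation
\begin{equation}\label{DR}
\Lambda(\lambda,k^2)=g+\sigma k^2
\end{equation}
has a root $\lambda_k>\lambda_*$. As shown in Section \ref{S3}, this means exactly that $\cos kq$ solves the linearized problem at some laminar flow. The root is unique, and all large $k$ are admissible. An admissible $k$ is \emph{nonresonant} if $\lambda_j\neq\lambda_k$ for all admissible multiples $j>k$ of $k$.
\smallskip

\paragraph{\bf The main result}
Recall that $c-{\bf u}=1/h_p$.

\begin{thm}\label{MT}
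Let $\sigma>0$, $g\geq0$, $p_0<0$, and $\Gamma\in L_\infty(I)$. For every admissible $k$ there is a connected set $\cC_k\subset\R\times\X$ of solutions of \eqref{PB}, even and $2\pi/k$-periodic in $q$, which contains the laminar flow with $\lambda=\lambda_k$ and has the following properties.
\begin{enumerate}
\item[(i)] The continuum approaches horizontal stagnation:
\[
\inf_{\cC_k}\ \essinf_\0\,(c-{\bf u})=0.
\]
More precisely, either
\begin{enumerate}
\item[(a)] $\inf_{\cC_k}\essinf_\0W=0$, or
\item[(b)] $Q$, $h$, $W$, $1/W$, and $\kappa$ are uniformly bounded on $\cC_k$, and $\sup_{\cC_k}\max|\eta'|=\infty$.
\end{enumerate}
\item[(ii)] For all sufficiently large $k$, case {\rm(b)} occurs, $\cC_k$ contains only one laminar flow, and all its other members have minimal period $2\pi/k$. Moreover, $k/C\leq W^2\leq Ck$ on $\cC_k$, with $C$ independent of $k$.
\item[(iii)] If $k$ is nonresonant, then $\cC_k$ is a real-analytic curve near the laminar flow with $\lambda=\lambda_k$. The other points of this curve are waves of minimal period $2\pi/k$ with one crest and one trough per period. Nonresonance holds whenever $\Lambda(\lambda_k,0)>g$, and hence for all large $k$.
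\item[(iv)] For each solution all streamlines are real-analytic, and $\p_q^jh$ and $\p_q^jB$ are Lipschitz continuous on $\ov\0$ for all $j\geq0$.
\end{enumerate}
\end{thm}

\begin{rem}
The assumption on $\Gamma$ cannot be weakened. If a Lipschitz function $h$ with $\essinf h_p>0$ solves the first equation of \eqref{PB}, then $\int_\s B\,dq$ is independent of $p$, and so $\Gamma$ is bounded. Overhanging waves lie outside the formulation \eqref{PB}. For the finitely many $k$ not covered by (ii), we do not decide between (a) and (b), and we do not exclude that $\cC_k$ also meets further laminar flows.
\end{rem}

The curves in \cite{MM1} bifurcate at values of $\lambda$ with $\Lambda(\lambda,0)=(\int_Ia^{-3}dp)^{-1}>g$, so they are covered by (iii). The next statement returns to the physical variables and recovers the regularity found in \cite{MM1,MM2,MM3}.

\begin{cor}
For each solution, $({\bf u}-c,{\bf v}):=-(1,h_q)/h_p$ and ${\bf P}:={\bf P}_0+(Q-B)/2-gy$ form a weak solution of the steady Euler equations, with bounded velocity, Lipschitz pressure, and ${\bf P}={\bf P}_0-\sigma\kappa$ on the surface. If $\gamma\in L_r(I)$, $1\leq r\leq\infty$, then $h\in W^2_r(\0)$. If $\gamma$ is a step function, then $h$ is smooth on the closure of each layer.
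\end{cor}
\begin{proof}
The divergence of a field $(f_1,f_2)$ in the variables $(x,y)$ is $h_p^{-1}[(h_pf_1)_q+(f_2-h_qf_1)_p]$. Hence the velocity is divergence free, and the balance of vertical momentum is the first equation of \eqref{PB}. The horizontal balance is $2(1/h_p)_q-h_pB_q+h_qB_p=0$, which is the same equation multiplied by $h_q$. The other claims follow from (iv) by differentiating the identities
\begin{equation}\label{hp}
h_p=\Big(\frac{1+h_q^2}{B-2\Gamma}\Big)^{1/2},\qquad B_p=2\Big(\frac{h_q}{h_p}\Big)_q
\end{equation}
repeatedly.
\end{proof}

\section{The associated equation for the surface}\label{S3}

\paragraph{\bf The functional analytic setting}
The first equation of \eqref{PB} is $\dv{\bf a}(\nabla h)=\Gamma'$, where ${\bf a}$ is the gradient of $(1+h_q^2)/(2h_p)$ with respect to $(h_q,h_p)$. The matrix
\[
A:={\bf a}'(\nabla h)=\begin{pmatrix}1/h_p&-h_q/h_p^2\\-h_q/h_p^2&(1+h_q^2)/h_p^3\end{pmatrix}
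\]
is positive definite when $h_p>0$. We abbreviate $L_r(I,H^j(\s))$ by $L_rH^j$, and similarly for other spaces. By Leibniz' rule, $\cA$ is a Banach algebra in which functions with a positive lower bound are invertible.

Let $\cO$ be the set of those $\eta\in H^4(\s)$ for which the first equation of \eqref{PB} has a solution $h\in\X$ with $\essinf h_p>0$ and $h(\cdot,0)=\eta$.

\begin{lemma}\label{L:DN}
The set $\cO$ is open, $h$ is determined by $\eta\in\cO$, and the maps $\eta\mapsto h\in\X$ and $\eta\mapsto B(\cdot,0)\in H^{5/2}(\s)$ are real-analytic.
\end{lemma}
\begin{proof}
Uniqueness follows from the strict monotonicity of ${\bf a}$. We claim that, for $f\in\cA^2$, the solution $w\in H^1_0(\0)$ of $\dv(A\nabla w-f)=0$ belongs to $\X$. Difference quotients in $q$ improve $\nabla w\in L_2H^{j-1}$ to $\nabla w\in L_2H^j$, $j\leq3$, provided that
\begin{equation}\label{com}
\p_q^iA\,\p_q^{j-i}\nabla w\in L_2(\0)\qquad\text{for $1\leq i\leq j$}.
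\end{equation}
Since $A_q\in L_\infty(\0)$ and $A_{qq}\in L_\infty L_2$, this holds for $j=1$ and then for $j=2$.

Suppose that $\nabla w\in L_2H^j$ with $j\in\{2,3\}$, and set $Y:=A\nabla w-f$. As $\p_pY_2=-\p_qY_1$, both $Y_2$ and $w_q$ lie in $H^1(I,H^{j-1})\subset L_\infty H^{j-1}$. Solving for $w_p$ gives $\nabla w\in L_\infty H^{j-1}$. For $j=2$ this shows that $\nabla w$ is bounded, so that \eqref{com} holds for $j=3$. For $j=3$ it proves the claim.

Thus $w\mapsto\dv(A\nabla w)$ is an isomorphism from $\{w\in\X:w(\cdot,0)=0\}$ onto the space $\dv(\cA^2)$, endowed with the quotient norm. Write $h=(1-p/p_0)\eta+w$ and apply the analytic implicit function theorem. This gives the openness of $\cO$ and the analyticity of $h$. By \eqref{hp}, $B$ is analytic with values in $L_2H^3\cap H^1(I,H^2)$, and this space embeds in $C(\ov I,H^{5/2})$.
\end{proof}

Following \cite{HM}, we invert the curvature term. Let $\Pi$ be the projection onto functions of mean zero, and consider the equation
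\begin{equation}\label{K}
\Pi\eta=K(\eta):=\frac1{2\sigma}\p_q^{-2}\Pi\Big[(1+\eta'^2)^{3/2}\,\Pi\big(B(\cdot,0)+2g\eta\big)\Big],\qquad\eta\in\cO.
\end{equation}
It states that $2\sigma\kappa-\Pi(B+2g\eta)$ is a constant multiple of $(1+\eta'^2)^{-3/2}$. The constant vanishes because $\kappa$ has mean zero. Hence \eqref{K} is equivalent to \eqref{PB}, with $Q>0$ equal to the mean of $B(\cdot,0)+2g\eta$. From now on we identify solutions with their profiles $\eta$. The map $K:\cO\to H^{9/2}(\s)$ is analytic and commutes with translations and reflections.

\begin{lemma}\label{L:reg}
Every solution has the regularity stated in Theorem \ref{MT}\,{\rm(iv)}.
\end{lemma}
\begin{proof}
We use the familiar device of treating translations as a parameter. Let $\Pi_n$ be the projection onto the Fourier modes $|j|>n$. For large $n$ the operator $\Pi_nK'(\eta)$ has norm less than one on $H^4$. By the implicit function theorem, the high modes of all solutions near $\eta$ are an analytic function of their low modes. The low modes of $\eta(\cdot+s)$ are analytic in $s$. Therefore $s\mapsto h(\cdot+s,\cdot)\in\X$ is analytic. Together with \eqref{hp}, this gives the claim.
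\end{proof}

\paragraph{\bf The dispersion relation}
By uniqueness, the constants in $\cO$ are exactly the laminar depths $d(\lambda)$. At such a point the linearized interior equation is $aw_{qq}+(a^3w_p)_p=0$, and the variation of $B$ is $-2a^3w_p$. The minimizer in \eqref{La} satisfies $(a^3v')'=\mu av$ and $(a^3v')(0)=\Lambda(\lambda,\mu)$. Consequently
\begin{equation}\label{sym}
\big({\rm id}-K'(d(\lambda))\big)\cos kq=\frac{g+\sigma k^2-\Lambda(\lambda,k^2)}{\sigma k^2}\cos kq .
\end{equation}

\begin{lemma}\label{L:DR}
We have $\Lambda_\lambda>0$. All large $k$ are admissible, and $\lambda_k/k\to\sigma$. If $\Lambda(\lambda,0)>g$, which is true for large $\lambda$, then \eqref{DR} holds for at most one $k$.
\end{lemma}
\begin{proof}
If $v$ is the minimizer, then $2\Lambda_\lambda=\int_I(3av'^2+\mu a^{-1}v^2)\,dp>0$. Comparison with constant coefficients gives
\[
(\lambda-\lambda_*)k\leq\Lambda(\lambda,k^2)\leq\lambda k\coth\big(k|p_0|/\sqrt\lambda\big).
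\]
Hence large $k$ are admissible and $\lambda_k\leq\sigma k+O(1)$. At $\lambda=\lambda_k$ the hyperbolic cotangent then tends to one, so $\lambda_k/k\to\sigma$. Finally, $\Lambda(\lambda,\cdot)$ is concave, being a minimum of affine functions. If $\Lambda(\lambda,0)>g$, then $(\Lambda(\lambda,\mu)-g)/\mu$ is therefore strictly decreasing in $\mu$.
\end{proof}

\paragraph{\bf The continua}
We use the theorems of Crandall and Rabinowitz \cite{CR} and of Rabinowitz \cite{Ra} in the following form; see also \cite[Chapters I and II]{Kie}.

\begin{thm}\label{CR}
Let $X$ be a Banach space and let $U\subset\R\times X$ be open. Let $K:U\to X$ be real-analytic and compact on a neighborhood of each point, with $K(d,0)=0$ whenever $(d,0)\in U$. Let $\cS$ be the closure in $U$ of $\{(d,x):x=K(d,x)\neq0\}$. Suppose that zero is an algebraically simple eigenvalue of ${\rm id}-\p_xK(d_*,0)$, with eigenvector $x_0$, and that this eigenvalue has nonzero derivative with respect to $d$. Then, near $(d_*,0)$, the set $\cS$ is a real-analytic curve through this point with $x(s)=sx_0+O(s^2)$. The component of $\cS$ through $(d_*,0)$ is either noncompact or contains a point $(d,0)$ with $d\neq d_*$.
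\end{thm}

Let $X_k$ be the space of even, $2\pi/k$-periodic functions of mean zero in $H^4(\s)$. We view \eqref{K} as an equation for $\Pi\eta\in X_k$, with the mean depth as parameter. Let $\cS_k$ be the closure in $\cO$ of its nonconstant solutions, and set $d_k:=d(\lambda_k)$. By \eqref{sym}, each constant in $\cS_k$ equals $d_j$ for some multiple $j$ of $k$. Since $d'(\lambda)<0$ and $\Lambda_\lambda>0$, Theorem \ref{CR} applies in $X_j$ at $d_j$ whenever $j$ is nonresonant.

Let $k$ be admissible. The largest multiple $j$ of $k$ with $d_j=d_k$ is nonresonant, so $d_k\in\cS_j\subset\cS_k$. We define $\cC_k$ to be the component of $\cS_k$ containing $d_k$. The next proof passes to the most symmetric bifurcation point, as is customary in equivariant bifurcation theory.

\begin{lemma}\label{L:NC}
The set $\cC_k$ is not compact.
\end{lemma}
\begin{proof}
Suppose it is. Then the mean depth has a positive lower bound on $\cC_k$. As $d_j\to0$, there is a largest multiple $j$ of $k$ with $d_j\in\cC_k$. This $j$ is nonresonant, and $\cC_j\subset\cC_k$ is compact. By Theorem \ref{CR}, $\cC_j$ contains some $d_i\neq d_j$ with $i$ a multiple of $j$. This contradicts the choice of $j$.
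\end{proof}

\section{A priori estimates}\label{S4}

Given a solution, we regard
\[
\theta:=\arctan h_q,\qquad\tau:=\tfrac12\log B,\qquad m:=W^2/B\in(0,1],\qquad F:=\tau-i\theta
\]
as functions of $z=x+iy$. The function $F$ is Lipschitz continuous. The derivatives along the streamlines and along their normal $n:=(-\sin\theta,\cos\theta)$ are $\p_s=\cos\theta\,\p_q$ and $\p_n=W\p_p-\sin\theta\,\p_q$. The identity $h_{qp}=h_{pq}$ becomes $B_s=-2W^2\theta_n$, and the equation $B_p=2(W\sin\theta)_q$ becomes $B_n=2W^2\theta_s$. Thus
\begin{equation}\label{CRi}
\tau_x=-m\theta_y,\qquad\tau_y=m\theta_x.
\end{equation}
This is a version of the elliptic equation for the flow angle used in \cite{HN}. No derivative of $\Gamma$ appears in it.

We extend $\theta$ oddly, and $\tau$ and $m$ evenly, to $\cD:=\{|y|<\eta(x)\}$. Then \eqref{CRi} holds in $\cD$, so that $\dv(m\nabla\theta)=\dv(m^{-1}\nabla\tau)=0$. In particular, the extrema of $\tau$ and the maximum of $|\theta|$ are attained on the surface.

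For $M>0$, \emph{rescaling by $M$} means replacing $z,p,W,B$ by $Mz/\sigma$, $\sqrt Mp/\sigma$, $W/\sqrt M$, $B/M$. This preserves $m$, the system \eqref{CRi}, and the identity $\nabla p=Wn$. In the new variables the surface condition reads
\begin{equation}\label{BC}
2\theta_s=2\kappa=e^{2\tau}-\frac QM+\frac{2g\sigma}{M^2}\,\eta.
\end{equation}

\begin{lemma}\label{L:H}
Let $F=\tau-i\theta$ be a Lipschitz solution of \eqref{CRi} in $\cD$ with the above symmetry, such that $|\theta|\leq\pi/2$ and $\theta=\arctan\eta'$ on the surface. Suppose that $|\kappa|\leq C_0$, $\eta\geq1/C_0$, and $1/C_0\leq m\leq1$. Then there are $r,\alpha\in(0,1)$ and $C$, depending only on $C_0$, such that
\[
|F(z)-F(z')|\leq C|z-z'|^\alpha,\qquad\|\nabla F\|_{L_2(\cD\cap\Delta_r(z))}\leq C
\]
for $z,z'\in\ov\cD$ with $|z-z'|\leq r$. Here $\Delta_r(z)$ is the disc of radius $r$ about $z$. If $\Delta_{2s}(z)\subset\cD$, the $C^\alpha$ seminorm of $F$ on $\Delta_s(z)$ is at most $Cs^{-\alpha}$.
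\end{lemma}
\begin{proof}
On the surface $(\sin\theta)_x=\kappa$. Comparison with semicircles shows that the two open discs of radius $1/C_0$ tangent to the surface at any point do not meet it. Hence, in discs of a fixed radius, the surface is a single graph over its tangent with controlled $C^2$ norm, and the boundary values of $\theta$ have a controlled Lipschitz norm.

The interior and boundary estimates of De Giorgi and Nash \cite[Theorems 8.22 and 8.29]{GT} now bound $\theta$ in $C^\alpha$. Caccioppoli's inequality gives $\int_{\cD\cap\Delta_s}|\nabla\theta|^2\leq Cs^{2\alpha}$ for small $s$. Since $|\nabla\tau|\leq|\nabla\theta|$, Morrey's lemma \cite[Theorem 7.19]{GT} bounds the H\"older seminorm of $\tau$. The interior part of this argument is scale invariant.
\end{proof}

\begin{lemma}\label{L:C}
For each $M\geq1$, the set of solutions with $|h_q|\leq M$ and $1/M\leq h_p\leq M$ is a compact subset of $\cO$.
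\end{lemma}
\begin{proof}
On this set $h$, $B$, $Q$, $\kappa$, and $\eta''$ are bounded. By Lemma \ref{L:H}, $h_q$ and $B$ are bounded in $C^\alpha(\ov\0)$. Differentiating the interior equation $j\leq3$ times in $q$, we obtain the energy estimate
\begin{equation}\label{en}
\|\nabla\p_q^jh\|_2\leq C\big(\|\eta\|_{H^{j+1/2}}+\|r_j\|_2\big),
\end{equation}
where $r_1=0$, $r_2=|\nabla h_q|^2$, and $r_3=|\nabla h_q||\nabla h_{qq}|+|\nabla h_q|^3$. Suppose that the right-hand side is bounded up to the index $j$. By \eqref{hp}, $h_q$ and $B$ are then bounded in $L_2H^j\cap H^1(I,H^{j-1})\subset C(\ov I,H^{j-1/2})$. Hence $\nabla h$ is bounded in $L_\infty H^{j-1}$, and the surface condition bounds $\eta$ in $H^{j+3/2}$. It therefore suffices to control $r_2$ and then $r_3$.

Split a function $f$ that is bounded in $C^\alpha(\s)$ into a mollification and a uniformly small remainder, and apply $\|u'\|_4^4\leq9\|u\|_\infty^2\|u''\|_2^2$ to the remainder. This gives $\|f'\|_4^4\leq\varepsilon\|f''\|_2^2+C_\varepsilon$. We use this for $h_q(\cdot,p)$ and $B(\cdot,p)$ and integrate in $p$. Since $|\nabla h_q|\leq C(|h_{qq}|+|B_q|)$ and $|B_{qq}|\leq C(|\nabla h_{qq}|+r_2)$, we get
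\[
\|r_2\|_2^2\leq C\varepsilon\big(\|\nabla h_{qq}\|_2^2+\|r_2\|_2^2\big)+C_\varepsilon .
\]
With \eqref{en}, this bounds $\|r_2\|_2$. Now $\nabla h_q$ is bounded in $L_\infty L_2\cap L_2H^1\subset L_6(\0)$, so that
\[
\|r_3\|_2\leq C+C\|\nabla h_{qq}\|_{L_2L_\infty}\leq C+C\|\nabla h_{qqq}\|_2^{1/2}.
\]
With \eqref{en}, this bounds $\|r_3\|_2$.

Thus $h$ is bounded in $\X$ and $\eta$ in $H^{9/2}$. Any sequence has a subsequence along which $\eta$ converges in $H^4$ and $h_q,B$ converge uniformly. By \eqref{hp}, $h_p$ converges in $L_\infty$. The limit lies in $\X$ and is a solution with the same bounds.
\end{proof}

The next estimate does not require any bound on the slope.

\begin{lemma}\label{L:B}
Given $\delta>0$, there is $C$ such that every solution with $W\geq\delta$ satisfies $h\leq C$ and $B\leq C(1+Q)$. If also $Q\geq C$, then $W^2\geq Q/C$.
\end{lemma}
\begin{proof}
Along the integral curves of the Lipschitz field $-n$, the function $p$ decreases at rate at least $\delta$, as one sees by mollifying $\nabla p=Wn$. These curves reach the bed within length $|p_0|/\delta$, so $h\leq|p_0|/\delta$. We also have $m\geq\delta^2/(\delta^2+2\|\Gamma\|_\infty)$ and $\eta\geq|p_0|/\sqrt{\max B}$.

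Suppose that $M_j:=\max B_j$ satisfies $M_j/(1+Q_j)\to\infty$ along a sequence of solutions. Rescale by $M_j$, and move a surface point where the maximum is attained to the origin. Then $\tau_j\leq\tau_j(0)=0$, the bed recedes to infinity, and $2\kappa_j=e^{2\tau_j}+o(1)$ uniformly. By Lemma \ref{L:H}, a subsequence of the surfaces, parametrized by arclength, converges locally to a complete curve $\Sigma$ with $|\theta|\leq\pi/2$ and $2\kappa=e^{2\tau}>0$. So $\Sigma$ is the graph of a strictly convex function on an interval, and this function tends to $+\infty$ at any finite endpoint.

Let $\cD_\infty$ be the complement of the closed epigraph. On the whole $j$th surface we have $(\sin\theta_j)_x\geq-o(1)$. To the right of a point where $\Sigma$ has positive slope, $\eta_j$ is therefore increasing on any bounded interval for large $j$. The symmetric statement holds to the left. Hence each compact subset of $\cD_\infty$ lies in the fluid for large $j$.

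By Lemma \ref{L:H}, a subsequence of $F_j$ converges locally uniformly to a function $F$ which is continuous up to $\Sigma$ and takes the limiting boundary values there. Since $m_j=1-2\Gamma e^{-2\tau_j}/M_j\to1$, the function $F$ is holomorphic. The rescaled functions $p$ are $1$-Lipschitz and converge to $\im w$, where $w'=e^F$. Thus $\im w$ is negative in $\cD_\infty$ and vanishes on $\Sigma$.

By Carath\'eodory's theorem, a Riemann map from the lower half-plane to $\cD_\infty$ extends to a homeomorphism of the closures, and we may assume that it fixes $\infty$. A negative harmonic function in a half-plane with zero boundary values is linear. Therefore $w$ itself maps $\cD_\infty$ conformally onto the lower half-plane. There $f:=e^F\circ w^{-1}$ is bounded and holomorphic, and
\[
\int_\R|f|\,dw=\int_\Sigma e^{2\tau}ds=2\int_\Sigma\kappa\,ds\leq2\pi.
\]
So $f$ belongs to the Hardy class with exponent one, whence $\int_\R f\,dw=0$. But $\re f=e^\tau\cos\theta>0$ on $\R$. This contradiction proves the upper bound.

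For large $Q$, rescale by $Q$. Lemma \ref{L:H} applies, by the upper bound. If $e^{2\tau}\leq1/4$ on a surface arc of length $4\pi$, then $\kappa\leq-1/4$ there by \eqref{BC}, which is incompatible with $|\theta|<\pi/2$. So every such arc contains a point with $e^{2\tau}>1/4$. Lemma \ref{L:H} gives $\tau\geq-C$ on the surface, and hence everywhere. As $\Gamma$ is bounded, the last claim follows.
\end{proof}

\section{The winding number of waves with large head}\label{S5}

This section is devoted to the following result.

\begin{thm}\label{T:W}
Given $\delta>0$, there are constants $Q_\delta,C_\delta\geq1$ and a locally constant integer-valued function $\nn$ on $\{\eta\in\cS_1:W\geq\delta,\ Q\geq Q_\delta\}$ such that
\[
Q/C_\delta\leq\nn\leq C_\delta Q.
\]
At a laminar point $d_j$ we have $\nn=j$. If $\eta$ is nonconstant and $2\pi/j$-periodic, then $j$ divides $\nn$.
\end{thm}

Throughout the section we consider a nonlaminar solution with $W\geq\delta$ and $Q$ large, rescaled by $Q$. Constants depend only on $\delta$ and the data. The symbol $o(\cdot)$ refers to $Q\to\infty$ and is uniform over all such solutions. The rescaled flux is $D:=|p_0|\sqrt Q/\sigma$, and the rescaled period $L:=2\pi Q/\sigma$ is a constant multiple of $D^2$. By Lemma \ref{L:B},
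\[
|\tau|+|\kappa|\leq C,\qquad m=1+O(D^{-2}),
\]
and Lemma \ref{L:H} applies.
\smallskip

\paragraph{\bf Conformal coordinates}
Let $\zeta=\xi+i\nu$ map the fluid conformally onto the strip $-D<\nu<0$, taking the surface to the top line $\nu=0$, with $\zeta(0)=-iD$ and $\zeta(z+L)=\zeta(z)+P$. This map is smooth up to the boundary. By Hopf's lemma $\re\zeta'=\nu_y$ is positive on the boundary, and hence everywhere. Write
\[
G:=\log\zeta'=\rho-i\vartheta,\qquad|\vartheta|<\pi/2,\qquad\varphi:=\tau-\rho.
\]
Then $\vartheta=\theta$ on the surface and on the bed, and Lemma \ref{L:H} applies to $G$ with $m=1$. From \eqref{CRi} we obtain
\begin{equation}\label{dif}
\Delta(\theta-\vartheta)=\dv\big((1-m)\nabla\theta\big),\qquad|\nabla\varphi|\leq|\nabla(\theta-\vartheta)|+(1-m)|\nabla\theta|.
\end{equation}
Both \eqref{CRi} and \eqref{dif} are conformally invariant.

\begin{lemma}\label{L:FG}
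We have $F-G=o(1)$ uniformly, $\eta\leq CD$, and $D^2/C\leq P\leq CD^2$.
\end{lemma}
\begin{proof}
Let $z(s)$, $0\leq s\leq T$, be an integral curve of $-n$ from the surface to the bed. These curves cover the fluid. Along them $p$ decreases from $0$ to $-D$ at the rate $e^\tau+O(D^{-2})$. Hence $T\leq CD$ and $\eta\leq CD$. Since $|\nabla p|\leq C$, the distance from $z(s)$ to $\p\cD$ is at least $2c_0s$, for some constant $c_0>0$.

One period of $\cD$ has area at most $CD^3$, so $\|\nabla F\|_2\leq CD^{3/2}$ there by Lemma \ref{L:H}. Testing \eqref{dif} with $\theta-\vartheta$ gives $\|\nabla(F-G)\|_2\leq CD^{-1/2}$ over one period. On the disc $\Delta_{c_0s}(z(s))$ we interpolate between Poincar\'e's inequality and the scale invariant H\"older bound. This shows that the oscillation of $F-G$ on the disc is at most $CD^{-\alpha/4}$. The part $s\geq1/D$ of the curve is covered by $O(\log D)$ such discs. On the remaining part the oscillation is $O(D^{-\alpha})$. Thus $F-G=\varphi(z(0))+o(1)$ along the whole curve, and
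\[
D=\int_0^Te^\rho\cos(\theta-\vartheta)\,ds=(1+o(1))e^{-\varphi(z(0))}\int_0^Te^\tau ds=(1+o(1))e^{-\varphi(z(0))}D.
\]
So $F-G=o(1)$, and $|\rho|\leq C$. Finally, $P=\int e^\rho ds\geq L/C$, the integral being over one period of the surface, and $PD=\iint e^{2\rho}dx\,dy\leq CD^3$.
\end{proof}

From now on all functions are regarded as functions of $\zeta$. On the top line, define $l$ by $e^{2l}=1-2g\sigma Q^{-2}\eta$. Then $l=o(1)$ and $|l'|\leq CD^{-4}|\theta|$. Let $\ov\varphi(\xi)$ be the mean of $\varphi$ over $-D<\nu<0$, and set
\[
\beta(\xi):=e^{\ov\varphi+l}=1+o(1),\qquad t(\xi):=\rho(\xi)+\ov\varphi(\xi)-l(\xi).
\]
Since $ds=e^{-\rho}d\xi$, condition \eqref{BC} becomes
\begin{equation}\label{sinh}
\theta_\xi=e^{\varphi+l}\sinh(\tau-l)=\beta\sinh t+O(|\varphi-\ov\varphi|)\qquad\text{on $\nu=0$}.
\end{equation}

The wave may be arbitrarily small, and a priori its size may vary along the period. We must therefore measure errors against a local amplitude. Put $R:=D^{9/8}$ and
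\[
b(\xi):=\|\theta_\xi(\cdot,0)\|_{L_2(\xi-1,\xi+1)},\qquad N(\xi):=\max_{\xi'\in\R}e^{-|\xi-\xi'|/R}b(\xi').
\]
Then $0<N(\xi)\leq C$ and $N(\xi)\leq e^{|\xi-\xi'|/R}N(\xi')$. The next three lemmas are stated at the base point $\xi=0$, with $N_0:=N(0)$. After a translation they hold at any base point, with the same constants.

Let $\chi:=e^{-2|\xi|/R}$. We write $\|f\|$ for the $L_2$ norm of $\chi f$ on the strip, and $[f]$ for the $L_2$ norm of $\chi f$ on the top line.

\begin{lemma}\label{L:wt}
Let $\varrho:=\rho+\ov\varphi(0)-l(0)$ and $\omega(\nu):=|\nu|^{-1/2}(1+|\nu|)^{-1/2}$. Then
\begin{gather}
[\varphi-\ov\varphi]+[\ov\varphi']+[l']\leq CD^{-3/2}R^{1/2}N_0,\qquad[t-\varrho]=o(N_0),\label{w1}\\
|\varrho(\zeta)|\leq CN_0e^{2|\xi|/R},\qquad|G'(\zeta)|\leq CN_0e^{2|\xi|/R}\omega(\nu).\label{w2}
\end{gather}
\end{lemma}
\begin{proof}
We use three elementary inequalities. First, $\|f\|\leq\sqrt D[f]+D\|f_\nu\|$. Second, $[f]\leq\sqrt D\|f_\nu\|$ if $f$ has a zero on each vertical segment. Third, $[f-f(0)]\leq R[f']$ for functions of $\xi$.

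The definition of $N_0$ gives $[\theta_\xi]\leq C\sqrt RN_0$. Let $\cE:=\|\nabla\theta\|$ and $\tau_0:=\tau-l(0)$. Then $[l']\leq CD^{-7/2}\cE$, and \eqref{sinh} yields
\[
[\tau_0]\leq C[\theta_\xi]+R[l']\leq C\sqrt RN_0+o(1)\cE.
\]
Multiply the identity $m|\nabla\theta|^2=\tau_\nu\theta_\xi-\tau_\xi\theta_\nu$ by $\chi^2$ and integrate by parts. As $\theta=0$ on the bed, we get
\[
\tfrac12\cE^2\leq[\tau_0][\theta_\xi]+\frac4R\|\tau_0\|\cE\leq[\tau_0][\theta_\xi]+\frac4R\big(\sqrt D[\tau_0]+D\cE\big)\cE.
\]
Since $D/R\to0$, it follows that $\cE\leq C\sqrt RN_0$.

Next, test \eqref{dif} with $\chi^2(\theta-\vartheta)$, and use $\|\theta-\vartheta\|\leq D\|\nabla(\theta-\vartheta)\|$ to absorb the terms containing $\chi'$. This gives $\|\nabla\varphi\|\leq CD^{-2}\cE$. Hence $[\varphi-\ov\varphi]\leq CD^{-3/2}\cE$ and $[\ov\varphi']+[l']\leq CD^{-5/2}\cE$. Consequently $[t-\varrho]\leq CR^{3/2}D^{-5/2}N_0=o(N_0)$, and \eqref{w1} is proved.

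By \eqref{sinh} and \eqref{w1}, the bound
\begin{equation}\label{loc}
\|\varrho(\cdot,\nu)\|_{L_2(\xi-1,\xi+1)}\leq CN_0e^{2|\xi|/R}
\end{equation}
holds for $\nu=0$. The function $\varrho$ is bounded, harmonic, and even about $\nu=-D$. So $\varrho(\cdot,\nu)$ is the convolution of $\varrho(\cdot,0)$ with a positive kernel. The integral of this kernel against $\cosh(2\xi/R)$ is $\cos(2(\nu+D)/R)/\cos(2D/R)\leq2$. By Minkowski's inequality, \eqref{loc} holds for all $\nu$. The mean value property now gives the first estimate in \eqref{w2} for $|\nu|\geq1$.

For $|\nu|\leq1$ we note that $\varrho_\nu=\theta_\xi$ on the top line. In the half-disc of radius $3$ about $\xi$, write $\varrho$ as the logarithmic potential of these Neumann data on $(\xi-3,\xi+3)$ plus a remainder. The remainder extends harmonically by even reflection, so it is controlled in $C^1$ by its $L_2$ norm. By the Cauchy--Schwarz inequality, the potential is bounded by $CN_0e^{2|\xi|/R}$, and its gradient by $CN_0e^{2|\xi|/R}|\nu|^{-1/2}$. This proves \eqref{w2} for $|\nu|\leq1$. For $|\nu|\geq1$, the bound on $G'$ follows from the bound on $\varrho$ by the gradient estimate on discs of radius $|\nu|$.
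\end{proof}

Since the base point is arbitrary and $t(0)=\varrho(0)$, we have in particular
\begin{equation}\label{w3}
|t(\xi)|\leq CN(\xi),\qquad|G'(\xi+i\nu)|\leq CN(\xi)\omega(\nu).
\end{equation}

\paragraph{\bf An auxiliary linear system}
In Crapper's problem $F$ is holomorphic and $2\theta_s=e^{2\tau}-1$. The unit tangent $\mathsf t=e^{i\theta}$ then solves the Riccati equation $2\,d\mathsf t/dz=i(e^{2F}\mathsf t^2-1)$. The system below is a linear form of this equation, of Zakharov--Shabat type, and $Z$ imitates the Wronskian of two of its solutions. This remark serves only as motivation.

For complex $\beta_0$ with $|\beta_0-1|\leq1/2$, let $\Psi=(\Psi_1,\Psi_2)(\xi,\nu;\beta_0)$ be the solution of
\begin{equation}\label{ZS}
\Psi_\nu=i\mathsf M\Psi,\qquad\Psi|_{\nu=-D}=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\mathsf M:=\begin{pmatrix}0&G'/2\\G'/2&i\beta_0\end{pmatrix}.
\end{equation}
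We define the $P$-periodic function
\[
Z(\xi):=\Psi_1\sinh\frac t2-\Psi_2\cosh\frac t2,\qquad\text{where }\Psi=\Psi(\xi,0;\beta(\xi)).
\]

\begin{lemma}\label{L:Z}
We have $|\Psi_1-1|+|\Psi_2|\leq CN(\xi)$, $|\Psi(\xi,0)|\geq1/C$, and
\begin{equation}\label{mis}
|\Psi_\xi-\mathsf M\Psi|\leq CD^{-2}N(\xi)\qquad\text{for $\nu\geq-D/2$}.
\end{equation}
Moreover, $|Z(\xi)|\leq C_1N(\xi)$ for some constant $C_1$. For each fixed $J\geq1$,
\begin{equation}\label{rot}
Z(\xi)=Z(0)\exp\Big(i\int_0^\xi\beta\cosh^2\frac t2\,d\xi'\Big)+o(N_0)\qquad\text{uniformly for $|\xi|\leq JR$}.
\end{equation}
\end{lemma}
\begin{proof}
The system \eqref{ZS} is equivalent to
\[
\Psi_1(\nu)=1+\frac i2\int_{-D}^\nu G'\Psi_2\,ds,\qquad\Psi_2(\nu)=\frac i2\int_{-D}^\nu e^{-\beta_0(\nu-s)}G'\Psi_1\,ds.
\]
By \eqref{w3}, $|\Psi_2(\nu)|\leq CN(\xi)(1+|\nu|)^{-1}\sup_{s\leq\nu}|\Psi_1(s)|$. The function $\omega/(1+|\nu|)$ is integrable on $(-\infty,0)$, so Gronwall's inequality gives
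\[
|\Psi_1-1|+|\Psi_2|\leq\frac{CN(\xi)}{1+|\nu|}.
\]
In particular $|\Psi|\geq1/2$ at some fixed depth. Between that depth and the top, the integral of $|\mathsf M|$ is bounded. This gives the lower bound. The bound on $Z$ follows from \eqref{w3}, and Cauchy's estimate gives $|\p_{\beta_0}\Psi|\leq C$ for $|\beta_0-1|\leq1/4$.

As $\mathsf M$ is holomorphic, $\Phi:=\Psi_\xi-\mathsf M\Psi$ also solves $\Phi_\nu=i\mathsf M\Phi$. Its initial value is $(0,-G'/2)$, which is $O(N(\xi)/D)$. In the integral equations, $\Phi_2$ thus has a free term bounded by $CN(\xi)D^{-1}e^{-(\nu+D)/2}$. This term contributes $O(N(\xi)/D^2)$ to $\Phi_1$, because $\int_{-D}^0\omega e^{-(\nu+D)/2}d\nu\leq C/D$. The same Gronwall argument now gives \eqref{mis}.

Write $\mathsf s:=\sinh(t/2)$, $\mathsf c:=\cosh(t/2)$, and $\epsilon:=|\varphi-\ov\varphi|+|\ov\varphi'|+|l'|+D^{-2}N(\xi)$. On the top line $G'=\rho_\xi-i\theta_\xi$, $t'=\rho_\xi+O(\epsilon)$, and $\beta'=O(\epsilon)$. Using \eqref{mis} and then \eqref{sinh}, we find
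\begin{align*}
Z'&=\frac{\rho_\xi-G'}2(\mathsf c\Psi_1-\mathsf s\Psi_2)-i\beta\mathsf c\Psi_2+O(\epsilon)\\
&=i\beta\mathsf s\mathsf c(\mathsf c\Psi_1-\mathsf s\Psi_2)-i\beta\mathsf c\Psi_2+O(\epsilon)=i\beta\mathsf c^2Z+O(\epsilon).
\end{align*}
The coefficient $\beta\mathsf c^2$ is real. By \eqref{w1}, $\int_{-JR}^{JR}\epsilon\,d\xi\leq C_JRD^{-3/2}N_0=o(N_0)$. This proves \eqref{rot}.
\end{proof}

\begin{lemma}\label{L:peak}
There is $c_1>0$ such that, for large $Q$, the equality $b(0)=N_0$ implies $|Z(0)|\geq c_1N_0$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of solutions and base points with $Q\to\infty$, $b(0)=N_0$, and $Z(0)=o(N_0)$. We may assume that $N_0$ converges, possibly to zero. All limits below are locally uniform in the closed lower half-plane.

Fix $\beta_0:=\beta(0)$ in \eqref{ZS}. By \eqref{rot} we have $Z=o(N_0)$. By \eqref{w1}, $\beta-\beta_0$ and $t-\varrho$ are $o(N_0)$ too. Hence
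\begin{equation}\label{real}
\Psi_2=\Psi_1\tanh(\varrho/2)+o(N_0)\qquad\text{on $\nu=0$},
\end{equation}
and Lemma \ref{L:Z} then gives $|\Psi_1|\geq1/C$ there.

Let $G_0:=\varrho-i(\vartheta-\vartheta(0))$, which differs from $G$ by a constant. By \eqref{w2}, $G_0/N_0$ is locally bounded in $C^{1/2}$. Set
\[
V_\pm:=e^{\mp G_0/2}(\Psi_1\pm\Psi_2),\qquad v_\pm:=\frac{V_\pm-1}{N_0}.
\]
From \eqref{ZS} and \eqref{mis} we obtain
\begin{equation}\label{V}
\p_\nu V_\pm=\mp\beta_0e^{\mp G_0/2}\Psi_2,\qquad\p_\xi V_\pm=-i\p_\nu V_\pm+o(N_0).
\end{equation}
So the functions $v_\pm$ are locally bounded in the Lipschitz norm. Since $2\Psi_2=e^{G_0/2}V_+-e^{-G_0/2}V_-$, the functions $\Psi_2/N_0$ are locally equicontinuous. By \eqref{V}, a subsequence of $v_\pm$ converges locally in $C^1$, and the limits are holomorphic. Therefore
\[
U_\pm:=\frac{|V_\pm|^2-1}{N_0}=2\re v_\pm+N_0|v_\pm|^2
\]
converge locally in $C^1$ to subharmonic functions $U_\pm^\infty$. These are bounded, because $|V_\pm|^2=e^{\mp\varrho}|\Psi_1\pm\Psi_2|^2=1+O(N_0e^{2|\xi|/R})$.

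On the top line, \eqref{real} and \eqref{V} give
\[
\p_\xi U_\pm=o(1),\qquad
\p_\nu U_\pm=\mp2\beta_0e^{\mp\varrho}\Big(1\pm\tanh\frac\varrho2\Big)|\Psi_1|^2\,\frac{\tanh(\varrho/2)}{N_0}+o(1).
\]
Thus each $U_\pm^\infty$ is constant on the boundary. By the Phragm\'en--Lindel\"of principle it does not exceed this constant, so $\p_\nu U_\pm^\infty\geq0$ on the boundary. The two signs together force $\varrho=o(N_0)$ on the top line. Now \eqref{sinh} and \eqref{w1} give $b(0)=o(N_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:W}]
We first show that
\begin{equation}\label{nz}
|Z(\xi_1)|\geq c_1N(\xi_1)/2>0\qquad\text{for all $\xi_1\in\R$}.
\end{equation}
Fix $J\geq1$ with $C_1e^{-J}<c_1/2$. Let $\xi_0$ attain the maximum in the definition of $N(\xi_1)$. For $\xi$ between $\xi_0$ and $\xi_1$,
\[
e^{-|\xi-\xi_0|/R}b(\xi_0)\leq N(\xi)\leq e^{|\xi-\xi_1|/R}N(\xi_1)=e^{-|\xi-\xi_0|/R}b(\xi_0).
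\]
In particular $b(\xi_0)=N(\xi_0)$. We apply Lemma \ref{L:peak} and \eqref{rot} at the base point $\xi_0$, and obtain $|Z(\xi)|\geq c_1N(\xi_0)/2$ for $|\xi-\xi_0|\leq JR$. If $|\xi_1-\xi_0|>JR$, then the intermediate point at distance $JR$ from $\xi_0$ would also satisfy $|Z|\leq C_1e^{-J}N(\xi_0)$, which is impossible. So $|\xi_1-\xi_0|\leq JR$, and \eqref{nz} follows.

Let $\nn$ be the winding number of $Z$ about zero over $[0,P]$. By Lemma \ref{L:DN} and Schauder estimates for the conformal map, $P$ and $Z$ depend continuously on $\eta\in H^4(\s)$. So $\nn$ is locally constant on the nonlaminar solutions. If $\eta$ is $2\pi/j$-periodic, then $Z$ has period $P/j$, and $j$ divides $\nn$. Divide $[0,P]$ into intervals of length comparable to $R$, and apply \eqref{rot} and \eqref{nz} on each. This gives
\begin{equation}\label{quant}
2\pi\nn=\int_0^P\beta\cosh^2\frac t2\,d\xi+o(P).
\end{equation}
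By Lemma \ref{L:FG}, $\nn$ is comparable to $Q$.

It remains to treat the laminar points of $\cS_1$. Their depth is bounded when $W\geq\delta$, so $\lambda=Q+O(1)$ is large. By Lemma \ref{L:DR}, such a point equals $d_j$ for exactly one $j$, and $Q=(1+o(1))\sigma j$. Theorem \ref{CR} applies there both in $X_1$ and in $X_j$. So all nearby solutions in $\cS_1$ are $2\pi/j$-periodic. As they approach $d_j$ we have $\kappa\to0$. Hence $t\to0$ by \eqref{w3}, and $\tau-l\to0$ on the surface by \eqref{sinh}. For these solutions $P=\int e^\rho ds=(1+o(1))L$, and \eqref{quant} gives $\nn=(1+o(1))j$. Since $j$ divides $\nn$, we conclude that $\nn=j$. Setting $\nn(d_j):=j$ completes the proof.
\end{proof}

\section{Proof of the main result}\label{S6}

Let $\cC_k\subset\cS_1$ be the continuum defined in Section \ref{S3}. By Lemma \ref{L:DN}, it corresponds to a connected subset of $\R\times\X$. Part (iv) of Theorem \ref{MT} is Lemma \ref{L:reg}. Part (iii) follows from Lemma \ref{L:DR} and Theorem \ref{CR}, because $\Pi\eta=s\cos kq+O(s^2)$ in $C^2(\s)$ along the local curve.
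\smallskip

\paragraph{\bf Arbitrary wave numbers}
We prove (i). Suppose that (a) fails, so that $W\geq\delta>0$ on $\cC_k$. Choose $Q_1\geq Q_\delta$ larger than the head at $d_k$, and consider the set
\[
\{\eta\in\cC_k:\ Q\geq Q_1,\ \nn>C_\delta Q_1\}.
\]
It is closed in $\cC_k$, since $\nn$ is locally constant. It is also open, because its members satisfy $Q\geq\nn/C_\delta>Q_1$. As it does not contain $d_k$, it is empty. Hence $Q\leq C_\delta^2Q_1$ on $\cC_k$.

By Lemma \ref{L:B}, $h$ and $B$ are bounded on $\cC_k$, and so are $W$ and $\kappa$. Suppose that $\eta'$ were bounded as well. Then $h_q$ would be bounded by the maximum principle, and $h_p=\sqrt{1+h_q^2}/W$ would lie between two positive constants. Lemma \ref{L:C} would make $\cC_k$ compact, contrary to Lemma \ref{L:NC}. So (b) holds. Since $c-{\bf u}=W\cos\theta$ and $\theta$ is continuous, each of (a) and (b) implies $\inf_{\cC_k}\essinf(c-{\bf u})=0$.
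\smallskip

\paragraph{\bf Large wave numbers}
We prove (ii). Take $\delta=1$. By Lemma \ref{L:B}, there is $Q_1\geq Q_\delta$ such that $W\geq1$ and $Q\geq Q_1$ imply $4\leq Q/C\leq W^2\leq CQ$. Let $k>C_\delta Q_1$ be so large that the laminar flow $d_k$ has $W\geq1$ and $Q\geq Q_1$. The set
\[
\{\eta\in\cC_k:\ W\geq1,\ Q\geq Q_1,\ \nn=k\}
\]
contains $d_k$ and is closed in $\cC_k$. It is open, because its members satisfy $W\geq2$ and $Q\geq k/C_\delta>Q_1$. So it is all of $\cC_k$.

Thus (a) fails, (b) holds, and $Q$ and $W^2$ are comparable to $k$. A laminar point $d_j\in\cC_k$ has $j=\nn=k$. If a nonlaminar member of $\cC_k$ has minimal period $2\pi/j$, then $k$ divides $j$ and $j$ divides $\nn=k$. Hence $j=k$, and Theorem \ref{MT} is proved.\qed

\end{document}
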